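\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[height=22.7cm,width=16.5cm,hmarginratio={1:1}]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\e}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title[Structure theorems for $b$-angulations]{Short proofs of the structure theorems for $b$-angulations of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garcia-Failde, Xu, Yang and Zagier determined the shape of the genus $g$ generating series of triangulations and of quadrangulations, and showed that for $2\nu$-angulations its coefficients are polynomials in~$\nu$. Their proofs rely on Dubrovin--Zhang theory and on the Hodge--GUE correspondence. We derive the three theorems from the first two Toda flows, by two short inductions on the genus. We also obtain the expression with $2g-1$ parameters that they announced for hexangulations.
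\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statements of the main results}

Counting the ways to glue polygons into a closed oriented surface is a classical problem, closely tied to matrix integrals and integrable systems \cite{BIZ,Eynard,HZ}. Take $k$ labelled polygons with $b_1,\dots,b_k$ labelled sides, and let $n_g(b_1,\dots,b_k)$ count the pairings of the sides that give a connected oriented surface of genus~$g$. As in \cite{DuY,GXYZ}, the \emph{free energy} is $\F=\sum_{g\ge0}\e^{2g-2}\F_g$, where
\beq\label{defF}
\F_g(x,\bs)=\gamma_g(x)+\sum_{k\ge1}\frac1{k!}\sum_{b_1,\dots,b_k\ge1}n_g(b_1,\dots,b_k)\,s_{b_1}\cdots s_{b_k}\,x^{2-2g-k+\frac12\sum b_i},
\eeq
\[
\gamma_0=\frac{x^2}2\Bigl(\log x-\frac32\Bigr),\qquad
\gamma_1=-\frac{\log x}{12}+\zeta'(-1),\qquad
\gamma_g=\frac{B_{2g}\,x^{2-2g}}{4g(g-1)}\quad(g\ge2),
\]
and $B_{2g}$ is a Bernoulli number. The exponent of $x$ in the sum is the number of vertices of the glued surface, so it is a positive integer. Setting $s_b=1$ and all other $s_i=0$ gives the series $\F_g^{\{b\}}(x)$ of \emph{$b$-angulations}. We abbreviate
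\[
\beta_g=\frac{1-2g}{(2g)!}B_{2g},\qquad\text{so that}\qquad
\sum_{g\ge0}\beta_g\,\xi^{2g}=\frac{\xi^2}{e^\xi-2+e^{-\xi}}.
\]
The purpose of this paper is to give short, self-contained proofs of Theorems~1--3 of Garcia-Failde, Xu, Yang and Zagier~\cite{GXYZ}. We keep their numbering.

\smallskip
{\bf The case $b=3$.} Let $w=x+36x^2+\cdots$ be the power series satisfying $x^2=w^2-72w^3$.

\begin{theorem}\label{thm3}
One has $\p_x^2\F_0^{\{3\}}=\log w$ and
\[
\F_1^{\{3\}}=-\frac1{12}\log w-\frac1{24}\log(1-108w)+\zeta'(-1).
\]
For each $g\ge2$ there are rational numbers $a_{g,\ell}$ such that
\[
\F_g^{\{3\}}=\beta_g\,\p_x^{2g-2}\log w+\sum_{\ell=3g-3}^{5g-5}\frac{a_{g,\ell}}{(1-108w)^\ell}.
\]
\end{theorem}

{\bf The case $b=4$.} Now let $w=x+12x^2+\cdots$ satisfy $x=w-12w^2$.

\begin{theorem}\label{thm4}
One has $\p_x^2\F_0^{\{4\}}=\log w$ and
\[
\F_1^{\{4\}}=-\frac1{12}\log w-\frac1{12}\log(1-24w)+\zeta'(-1).
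\]
For each $g\ge2$ there are rational numbers $\tilde a_{g,\ell}$ such that
\[
\F_g^{\{4\}}=\beta_g\,\p_x^{2g-2}\log w+\sum_{\ell=4g-4}^{5g-5}\frac{\tilde a_{g,\ell}}{(1-24w)^\ell}.
\]
\end{theorem}

{\bf The case $b=2\nu$.} For $\nu\ge2$ put $c=\frac{(2\nu)!}{\nu!\,(\nu-1)!}$, and let $q$ be the power series satisfying $q=1+c\,x^{\nu-1}q^\nu$.

\begin{theorem}\label{thmeven}
For each $g\ge2$ there are polynomials $r_{g,\ell}\in\QQ[\nu]$ of degree at most $3g-3$ such that, for all $\nu\ge2$,
\beq\label{evenform}
x^{2g-2}\F_g^{\{2\nu\}}=\sum_{\ell=2g-2}^{5g-5}\frac{r_{g,\ell}(\nu)}{(\nu-(\nu-1)q)^\ell}.
\eeq
The degree $3g-3$ is attained: $r_{g,5g-5}$ is a positive multiple of $\nu^{3g-3}$.
\end{theorem}

For fixed $\nu$, formula~\eqref{evenform} is Theorem~A of~\cite{GXYZ}. It is due to Ercolani~\cite{E,E2} up to an additive constant, which was identified in~\cite{ELT,GXYZ}. We do not assume it.

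The wording in \cite[Theorem~3]{GXYZ} is ``of degree $3g-3$''. What is shown there is the upper bound, with equality for $\ell=5g-5$, as stated above. Equality for every single $\ell$, observed in~\cite{GL} for $g\le4$, is proved neither there nor here. We do get the exact degree in the following consequence, which was conjectured by Gharakhloo and Lasic Latimer~\cite{GL} (cf.~\cite{GXYZ}).

\begin{cor}\label{corGL}
For $g\ge2$ and $k\ge1$, the number $\bigl(\frac{(2\nu)!}{\nu!\,(\nu+1)!}\bigr)^{-k}n_g((2\nu)^k)$ is a polynomial in $\nu$ of degree exactly $3g-3+3k$.
\end{cor}

It is announced without proof in~\cite{GXYZ} that $2g-1$ parameters suffice when $b=6$. The argument for Theorem~\ref{thm4} proves this too.

\begin{cor}\label{cor6}
Let $w=x+60x^3+\cdots$ satisfy $x=w-60w^3$. For each $g\ge2$ there are rational numbers $\hat a_{g,\ell}$ such that
\[
\F_g^{\{6\}}=\beta_g\,\p_x^{2g-2}\log w+\sum_{\ell=3g-3}^{5g-5}\frac{\hat a_{g,\ell}}{(1-180w^2)^\ell}.
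\]
\end{cor}

{\bf Method and earlier work.} In~\cite{GXYZ}, Theorems~\ref{thm3} and~\ref{thm4} are proved by solving the discrete string equations and integrating twice in~$x$. For $b=3$ this produces an inverse hyperbolic tangent, which a second computation removes. In both cases the constants of integration are fixed by the Dubrovin--Zhang description of $\F_g$ \cite{Du,DuZ}. Theorem~\ref{thmeven} is deduced from the Hodge--GUE correspondence~\cite{DLYZ}. We replace these steps by three observations.
\begin{enumerate}
\item For $b=3$, the two known second derivatives of $\F_g$ are given by coprime polynomials in $x\p_x$. B\'ezout's identity then recovers $\F_g$ without integration.
\item For $b=2\nu$, let $T$ be the derivative along the characteristics of the genus zero flow. Then $T^2\F_g$ involves only lower genera, and $T$ acts diagonally on suitable monomials.
\item Theorem~\ref{thm4} follows from the even case, because $\F_g-\beta_g\p_x^{2g-2}\log w$ has no pole at $x=0$.
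\end{enumerate}

Several ingredients are borrowed. Toda equations are combined with homogeneity to obtain recursions in the genus in \cite{BD,DYZ,E,E2,EMP,Louf}. The variables that diagonalize $T$ are modelled on those of Itzykson--Zuber~\cite{IZ} and of Zograf's algorithm~\cite{Zograf} for the KdV equation. The link between the cubic model and Painlev\'e~XXXIV (Lemma~\ref{lemP34}) is known, see e.g.~\cite{BBDY}, and Lemma~\ref{lempole} is a variant of \cite[Proposition~1]{GXYZ}. Both lemmas are proved below.

\smallskip
\noindent{\bf Organization of the paper.}
Section~\ref{secreview} recalls the classical identities that we need. Theorem~\ref{thm3} is proved in Section~\ref{sectri}, Theorem~\ref{thmeven} and Corollary~\ref{corGL} in Section~\ref{seceven}, and Theorem~\ref{thm4} and Corollary~\ref{cor6} in Section~\ref{secquad}.

\section{Review of the free energy}\label{secreview}

This section collects the standard facts on which the proofs rest (cf.~\cite{BIZ,DuY,Mehta}).

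Write $\Lambda=e^{\e\p_x}$ and $f_\pm=\Lambda^{\pm1}f$, and put
\[
U=(\Lambda-2+\Lambda^{-1})\F=\sum_{g\ge0}\e^{2g}U_g,\qquad W=e^U,\qquad V=\e(\Lambda-1)\p_{s_1}\F.
\]
From now on $u=U_0=\p_x^2\F_0$ and $w=e^u$. The algebraic equations for $w$ will be proved. By definition,
\beq\label{UF}
U_g=\sum_{i=0}^g\frac{2}{(2i+2)!}\,\p_x^{2i+2}\F_{g-i},\qquad
\p_x^2\F_g=\sum_{i=0}^g\beta_i\,\p_x^{2i}U_{g-i}.
\eeq
Since $\p_x^2\gamma_g=\beta_g\p_x^{2g}\log x$, we have $U=\log x$ at $\bs=0$. For $g\ge2$ we have $\gamma_g=\beta_g\p_x^{2g-2}\log x$, so by~\eqref{defF} the series
\beq\label{Phi}
\Phi_g:=\F_g-\beta_g\p_x^{2g-2}u=(\F_g-\gamma_g)-\beta_g\p_x^{2g-2}(u-\log x)
\eeq
\emph{contains no negative power of $x$}.

For $x=n\e$, Wick's theorem identifies $\exp(\F-\F|_{\bs=0})$ with the normalized integral
\beq\label{integral}
\int\exp\Bigl(-\frac1\e\tr\Bigl(\frac12M^2-\sum_bs_bM^b\Bigr)\Bigr)dM\Bigm/\int\exp\Bigl(-\frac{\tr M^2}{2\e}\Bigr)dM
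\eeq
over $n\times n$ Hermitian matrices, expanded as a power series in~$\bs$. Each coefficient in $\bs$ is a polynomial in~$x$, so identities obtained for all large $n$ hold for all~$x$.

\begin{lemma}[Toda equations]\label{lemToda}
The free energy satisfies
\begin{align*}
\e^2\p_{s_1}^2\F&=W,&\e(\Lambda-1)\p_{s_2}\F&=V^2+W+W_+,\\
\e^2\p_{s_1}\p_{s_2}\F&=W(V+V_-),&\e^2\p_{s_2}^2\F&=W\bigl((V+V_-)^2+W_++W_-\bigr).
\end{align*}
\end{lemma}

\begin{proof}
Let $\pi_0,\pi_1,\dots$ be the monic orthogonal polynomials for the weight in~\eqref{integral}, with squared norms $h_j$. Let $L$ be the matrix of multiplication by the variable:
\[
\lambda\pi_j=\pi_{j+1}+\mathsf v_j\pi_j+\mathsf w_j\pi_{j-1},\qquad \mathsf w_j=h_j/h_{j-1}.
\]
The integral is $\prod_{j<n}h_j$ up to a factor independent of~$\bs$. The usual formulas for the mean and covariance of traces read
\[
\e\,\p_{s_a}\F=\sum_{j<n}(L^a)_{jj},\qquad
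\e^2\p_{s_a}\p_{s_b}\F=\sum_{j<n\le k}(L^a)_{jk}(L^b)_{kj}.
\]
As $\mathsf w_n=n\e$ at $\bs=0$, we get $W=\mathsf w_n$ and $V=\mathsf v_n$ at $x=n\e$. Now take $a,b\in\{1,2\}$.
\end{proof}

Finally, let $b\ge3$, and set $s_b=1$, $s_2=(1-\tau)/2$ and all other $s_i=0$. Rescaling $M$ by $\tau^{-1/2}$ in~\eqref{integral} gives
\beq\label{scaling}
\F_g=\gamma_g-\delta_{g,0}\frac{x^2}2\log\tau+x^{2-2g}\sum_{k\ge1}\frac{n_g(b^k)}{k!}\bigl(x^{b/2-1}\tau^{-b/2}\bigr)^k.
\eeq

\section{On triangulations}\label{sectri}

This section contains the proof of Theorem~\ref{thm3}. We set $s_3=1$, keep $s_1$ as a variable, and set the other $s_i$ to zero. A dot denotes $\p_{s_1}$. Put
\[
t=1-12s_1,\qquad\sigma=x\,t^{-3/2}.
\]
The shift $M\mapsto M+(1-\sqrt t)/6$ turns $\frac12M^2-s_1M-M^3$ into $\frac12\sqrt t\,M^2-M^3$ plus a constant. So $\F_g$ is given by~\eqref{scaling} with $b=3$ and $\tau=\sqrt t$, apart from a term linear in $x$ in $\F_0$. Only even $k$ occur, hence
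\beq\label{trihom}
w\in t\sigma\bigl(1+\sigma\QQ[[\sigma]]\bigr),\qquad
\F_1-\gamma_1\in\sigma\QQ[[\sigma]],\qquad
\F_g\in x^{2-2g}\QQ[[\sigma]]\quad(g\ge2).
\eeq

\begin{lemma}\label{lemP34}
We have
\beq\label{P34}
t=\frac{x^2}{W^2}+72W+9\e^2\bigl(\dot U^2+2\ddot U\bigr).
\eeq
\end{lemma}

\begin{proof}
Invariance of~\eqref{integral} under infinitesimal shifts of $M$ gives the string equation $\dot\F=3\p_{s_2}\F+xs_1/\e^2$. Apply $\e(\Lambda-1)$ and $\e^2\p_{s_1}$ to it and use Lemma~\ref{lemToda}. In terms of $A=1-6V$, the results are
\[
A^2=t-36(W+W_+),\qquad A+A_-=2x/W.
\]
The definition of $V$ gives $A-A_-=-6\e\dot U$, and $W=\e^2\ddot\F$ gives $W_++W_-=2W+\e^2\ddot U$. Substituting into $(A+A_-)^2+(A-A_-)^2=2(A^2+A_-^2)$ yields~\eqref{P34}.
\end{proof}

At $\e=0$, equation~\eqref{P34} becomes $x^2=w^2(t-72w)$. With $D=t-108w$, differentiation gives $\p_xw=x/(wD)$ and $\dot w=6w/D$. Therefore
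\beq\label{dot}
\p_{s_1}(w^iD^{-\ell})=(6i+12\ell)\,w^iD^{-\ell-1}+648\,\ell\,w^{i+1}D^{-\ell-2}.
\eeq
By~\eqref{trihom},
\beq\label{monomials}
w^iD^{-\ell}\in t^{i-\ell}\sigma^i\bigl(1+\sigma\QQ[[\sigma]]\bigr).
\eeq
So these monomials form a basis of the ring $\cR=\QQ[w^{\pm1},D^{\pm1}]$, which contains $t$ and~$x^2$. The \emph{pole order} of an element of $\cR$ is the largest $\ell$ that occurs in it. By~\eqref{dot}, $\p_{s_1}$ preserves $\cR$ and raises pole orders by at most~$2$; it raises positive pole orders by exactly~$2$. On $\cR$ we have $\p_x=xN$, where $N=(wD)^{-1}(\p_w-108\,\p_D)$. Hence $\cR$ is also preserved by $\theta=x\p_x$ and by $\p_x^2=N+x^2N^2$, and $\p_x^2$ raises pole orders by at most~$4$.

\begin{lemma}\label{lempole}
For $g\ge1$, $U_g$ lies in $\cR$ and has pole order at most $5g-1$.
\end{lemma}

\begin{proof}
Put $\phi=U-u$. Since $x^2/w^2=D+36w$, equation~\eqref{P34} reads
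\beq\label{phirec}
2D\phi=(D+36w)(e^{-2\phi}-1+2\phi)+72w\,(e^\phi-1-\phi)+9\e^2\bigl(\dot U^2+2\ddot U\bigr).
\eeq
The coefficient of $\e^{2g}$ on the right involves only the $U_h$ with $h<g$. By induction and $\dot u=6/D$, the element $\dot U_h$ has pole order at most $5h+1$ for $0\le h<g$. So each term of that coefficient lies in $\cR$ and has pole order at most $5g-2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
The case $g=0$ is the equation $x^2=w^2(t-72w)$ at $t=1$.

For $g=1$, let $f=-\frac1{12}\log w-\frac1{24}\log D+\zeta'(-1)$. Then $\dot f=27w/D^2$, and~\eqref{dot} and~\eqref{phirec} give
\[
\ddot f=\frac{810\,w}{D^3}+\frac{34992\,w^2}{D^4}=wU_1=\ddot\F_1.
\]
By~\eqref{trihom}, $\F_1-f$ lies in $\sigma\QQ[[\sigma]]$, on which $\p_{s_1}^2$ is injective. Hence $\F_1=f$.

Let $g\ge2$. By Lemma~\ref{lempole}, $\ddot\F_g=[\e^{2g}]\,we^\phi$ lies in $\cR$ and has pole order at most $5g-1$. The derivative $\p_x^2u=\p_x\bigl(x/(w^2D)\bigr)$ lies in $\cR$ and has pole order~$3$, so $\p_x^2\F_g\in\cR$ by~\eqref{UF}. On $x^{2-2g}\QQ[[\sigma]]$ we have $t\p_t=-\frac32(\theta+2g-2)$, and therefore
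\[
x^2\p_x^2\F_g=\theta(\theta-1)\,\F_g,\qquad
t^2\ddot\F_g=108\,(\theta+2g-2)(3\theta+6g-4)\,\F_g.
\]
Both left sides lie in $\cR$, and the two polynomials in $\theta$ have no common root. Since $\theta$ preserves $\cR$, B\'ezout's identity shows that $\F_g\in\cR$.

As $\p_{s_1}^2$ raises positive pole orders by exactly~$4$, the pole order of $\F_g$ is at most $5g-5$. That of $\p_x^{2g-2}u$ is at most $4g-5$. So $\Phi_g\in\cR$ has pole order at most $5g-5$. By~\eqref{Phi} and~\eqref{trihom}, $\Phi_g\in t^{3-3g}\QQ[[\sigma]]$. In view of~\eqref{monomials}, only monomials with $i-\ell=3-3g$ and $i\ge0$ can occur in it:
\[
\Phi_g\in\sum_{\ell=3g-3}^{5g-5}\QQ\;w^{\ell-3g+3}D^{-\ell}.
\]
At $t=1$ we have $w=(1-D)/108$, so the $\ell$th monomial is a rational linear combination of $D^{-(3g-3)},\dots,D^{-\ell}$.
\end{proof}

\section{On $(2\nu)$-angulations}\label{seceven}

We turn to Theorem~\ref{thmeven}. Set $s_{2\nu}=1$, $s_2=(1-\tau)/2$ and the other $s_i$ to zero, and now put
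\[
\sigma=c\,x^{\nu-1}\tau^{-\nu},\qquad\cS_m=x^{-m}\QQ[[\sigma]],\qquad q=\tau w/x.
\]
By~\eqref{scaling}, $\F_1-\gamma_1\in\sigma\cS_0$ and $\F_g\in\cS_{2g-2}$ for $g\ge2$. Moreover $q=1+\sigma+\cdots\in\cS_0$, because $n_0(2\nu)$ is the Catalan number $c/(\nu(\nu+1))$.

Here $V=0$ by parity, so~\eqref{UF} and Lemma~\ref{lemToda} give all second derivatives of $\F$ in $x$ and~$s_2$:
\beq\label{hessian}
\begin{aligned}
\e^2\p_x^2\F&=\Bigl(1-\frac{\e^2\p_x^2}{12}+\frac{\e^4\p_x^4}{240}-\cdots\Bigr)U,\\
\e^2\p_x\p_{s_2}\F&=\e\p_x\frac{\Lambda+1}{\Lambda-1}\,W=\Bigl(2+\frac{\e^2\p_x^2}6-\frac{\e^4\p_x^4}{360}+\cdots\Bigr)W,\\
\e^2\p_{s_2}^2\F&=W(W_++W_-)=W\Bigl(2+\e^2\p_x^2+\frac{\e^4\p_x^4}{12}+\cdots\Bigr)W.
\end{aligned}
\eeq
At $\e=0$ the first two lines give $\p_{s_2}u=2\p_xw$. Thus the derivation
\[
T=\frac1{2w}\p_{s_2}-\p_x=-\frac1x\Bigl(\frac1q\,\tau\p_\tau+x\p_x\Bigr)
\]
satisfies $Tw=0$ and $Tx=T(\tau w)=-1$.

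\begin{lemma}\label{lemT}
The map $T\colon\cS_m\to\cS_{m+1}$ is injective for $m\ge1$ and has kernel $\QQ$ for $m=0$. We have
\beq\label{genus0}
x=\tau w-c\,w^\nu,\qquad\text{that is,}\qquad q=1+\sigma q^\nu.
\eeq
Put $p=\p_xu$, $y=xp$ and $z=\nu(y-1)$. Then $y=1/(\nu-(\nu-1)q)$ and
\beq\label{action}
T(p^mz^j)=(m+j)\,p^{m+1}z^j,\qquad
\p_x(p^mz^j)=\bigl((m+j)(z-1)+j\nu\bigr)\,p^{m+1}z^j.
\eeq
\end{lemma}

\begin{proof}
The first claim follows from $T(x^{-m}\sigma^k)=x^{-m-1}\sigma^k\bigl(m+k+O(\sigma)\bigr)$. The element $(\tau w-x)/w^\nu=c\,(q-1)/(\sigma q^\nu)$ of $\cS_0$ is killed by~$T$, so it equals its constant term~$c$. This is~\eqref{genus0}. Differentiating it in $x$ gives
\beq\label{pz}
1/p=\tau w-\nu c\,w^\nu=x\bigl(\nu-(\nu-1)q\bigr),\qquad z=\nu(\nu-1)\,c\,w^\nu p.
\eeq
Hence $T(1/p)=-1$ and $\p_x(1/p)=1-z$. It follows that $Tp=p^2$, $Tz=pz$, $\p_xp=p^2(z-1)$ and $\p_xz=pz(z-1+\nu)$, which is~\eqref{action}.
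\end{proof}

Put $X_0=U-u$ and $X_k=\e^k\p_x^kU$ for $k\ge1$. Give $X_k$ the \emph{weight} $1+k/2$.

\begin{lemma}\label{lemH}
We have $\e^2T^2\F=u-\frac32+H(X_0,X_1,\dots)$, where $H$ is a series with rational coefficients, independent of $\nu$, of the form
\beq\label{H}
H=\frac{X_0^3}3+\frac{X_0X_2}3+\frac{X_1^2}{12}+\frac{X_4}{36}+(\text{monomials of weight}>3).
\eeq
\end{lemma}

\begin{proof}
Since $Tw=0$, we have $T^2=\frac1{4w^2}\p_{s_2}^2-\frac1w\p_x\p_{s_2}+\p_x^2$. Insert~\eqref{hessian}. By the chain rule, $\e^k\p_x^kW/w$ is $e^{X_0}$ times a universal polynomial in $X_1,\dots,X_k$, so $H$ exists and is independent of~$\nu$. Each of its monomials carries an even total number $K$ of derivatives. The parts of $\e^2T^2\F-u$ with $K=0$ and $K=2$ are
\begin{align*}
\tfrac12e^{2X_0}-2e^{X_0}+X_0&=-\tfrac32+\tfrac13X_0^3+\cdots,\\
\bigl(\tfrac14e^{2X_0}-\tfrac16e^{X_0}\bigr)(X_2+X_1^2)-\tfrac1{12}X_2&=\tfrac13X_0X_2+\tfrac1{12}X_1^2+\cdots,
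\end{align*}
where the dots have weight greater than~$3$. Every monomial with $K\ge4$ has weight greater than~$3$, except $X_4$, whose coefficient is $\frac1{48}+\frac1{360}+\frac1{240}=\frac1{36}$.
\end{proof}

Let $\cP_{m,d}$ be the space of expressions $p^mP(z,\nu)$, where $P\in\QQ[z,\nu]$ has total degree at most $d$ and is the same polynomial for all $\nu\ge2$. Both indices add under multiplication. By~\eqref{action},
\beq\label{filtration}
\p_x\cP_{m,d}\subset\cP_{m+1,d+1},\qquad T\cP_{m,d}=\cP_{m+1,d}\qquad(m\ge1).
\eeq

\begin{prop}\label{propmain}
We have $\F_1=\frac1{12}\log p+\zeta'(-1)$. For $g\ge2$ we have $\F_g\in\cP_{2g-2,\,3g-3}$; we write $\F_g=p^{2g-2}P_g(z,\nu)$.
\end{prop}

\begin{proof}
The coefficient of $\e^2$ in Lemma~\ref{lemH} gives $T^2\F_1=\frac1{12}p^2=T^2\bigl(\frac1{12}\log p\bigr)$. The difference $\F_1-\frac1{12}\log p-\zeta'(-1)$ lies in $\sigma\cS_0$, so it vanishes by Lemma~\ref{lemT}.

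Let $g\ge2$, and assume the claim in lower genus. We have $\p_x^3\F_0=p$ and $\p_x\F_1=\frac1{12}p(z-1)$. So for $h<g$, \eqref{filtration} gives $\p_x^k\F_h\in\cP_{2h-2+k,\,3h-3+k}$ whenever $2h-2+k>0$. By~\eqref{UF}, for $h<g$ and $n=2h+k>0$,
\[
[\e^n]X_k=\p_x^kU_h\in\cP_{n,\;3n/2-(1+k/2)}.
\]
All $X_k$ are $O(\e)$, and the monomial $X_0$ is absent from $H$, so $[\e^{2g}]H$ involves only these elements. A monomial of weight $\omega$ thus contributes an element of $\cP_{2g,\,3g-\omega}$. As $\omega\ge3$,
\[
T^2\F_g\in\cP_{2g,\,3g-3}=T^2\cP_{2g-2,\,3g-3}.
\]
For each $\nu$, both $\F_g$ and $\cP_{2g-2,\,3g-3}$ lie in $\cS_{2g-2}$, on which $T^2$ is injective by Lemma~\ref{lemT}. The claim follows.
\end{proof}

The proof is also an algorithm: to get $P_g$, divide the coefficient of $p^{2g}z^j$ in $[\e^{2g}]H$ by $(2g-2+j)(2g-1+j)$. For example,
\[
P_2=-\frac1{240}+\frac{5\nu^2-27\nu+40}{1440}\,z+\frac{58\nu-125}{2880}\,z^2+\frac7{360}\,z^3.
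\]
The next lemma is needed only for the statements about exact degrees.

\begin{lemma}\label{lempos}
For $g\ge2$, the coefficient of $z^j\nu^{3g-3-j}$ in $P_g$ is nonnegative for $j=0$ and positive for $1\le j\le3g-3$.
\end{lemma}

\begin{proof}
The \emph{leading part} of $p^mP\in\cP_{m,d}$ is the homogeneous component of $P$ of degree~$d$. For $d\ge1$, call it \emph{positive} if the coefficient of $z^j\nu^{d-j}$ is nonnegative for $j=0$ and positive for $1\le j\le d$. By~\eqref{action}, $\p_x$ acts on leading parts by $z^j\mapsto(m+j)z^{j+1}+j\nu z^j$, so both $\p_x$ and $T^{-1}$ preserve positivity. The leading parts of $\p_x^4\F_0=p^2(z-1)$ and of $\p_x\F_1$ are positive.

In the induction above, $\p_x^kU_h$ has the same leading part as $\p_x^{k+2}\F_h$. Only the four monomials displayed in~\eqref{H} contribute to the leading part of $T^2\F_g$. By induction their contributions have nonnegative coefficients. That of $X_4/36$ is the leading part of $\p_x^6\F_{g-2}/36$, which is positive.
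\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmeven}]
Put $\tau=1$. By Proposition~\ref{propmain},
\beq\label{iny}
x^{2g-2}\F_g^{\{2\nu\}}=y^{2g-2}\,P_g\bigl(\nu(y-1),\nu\bigr),\qquad y=\frac1{\nu-(\nu-1)q}.
\eeq
A monomial $z^j\nu^i$ of $P_g$ becomes $\nu^{i+j}(y-1)^j$, and $i+j\le3g-3$. Expanding in powers of $y$ gives~\eqref{evenform} with the bound on the degrees. Only $z^{3g-3}$ contributes to $y^{5g-5}$, and its coefficient is positive by Lemma~\ref{lempos}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corGL}]
By~\eqref{scaling}, the number in question is $k!\,(\nu(\nu+1))^k$ times the coefficient of $\sigma^k$ in~\eqref{iny}. Lagrange inversion in~\eqref{genus0} gives
\[
y=1+(\nu-1)\,\sigma\frac{d\log q}{d\sigma}=1+(\nu-1)\sum_{k\ge1}\binom{\nu k-1}{k-1}\sigma^k.
\]
So $[\sigma^k]\,y^{2g-2}(y-1)^j$ vanishes for $j>k$, and for $j\le k$ it is a polynomial in $\nu$ of degree $k$ with positive leading coefficient. By Lemma~\ref{lempos}, the coefficient of $\sigma^k$ in~\eqref{iny} has degree exactly $3g-3+k$.
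\end{proof}

\section{On quadrangulations and hexangulations}\label{secquad}

It remains to deduce Theorem~\ref{thm4} and Corollary~\ref{cor6}. We keep the notation of Section~\ref{seceven}, fix $\nu$, and put $\tau=1$.

Let $g\ge2$. Since $\p_x^{2g-2}u\in\cP_{2g-2,\,2g-3}$, Proposition~\ref{propmain} gives $\Phi_g=p^{2g-2}Q(z)$ with $Q\in\QQ[z]$ of degree at most $3g-3$. At $x=0$, $p$ has a simple pole and $z$ has a zero of order $\nu-1$, by~\eqref{pz}. But $\Phi_g$ has no pole there, by~\eqref{Phi}. Therefore
\beq\label{divis}
Q(z)\ \text{ is divisible by }\ z^{\lceil(2g-2)/(\nu-1)\rceil}.
\eeq

\begin{proof}[Proof of Theorem~\ref{thm4}]
Take $\nu=2$, so that $c=12$, and put $Y=1/(1-24w)$. By~\eqref{pz}, $p=Y/w$, $z=Y-1$ and $pz=24Y^2$. The cases $g=0$ and $g=1$ are~\eqref{genus0} and the first formula of Proposition~\ref{propmain}. For $g\ge2$, \eqref{divis} shows that $\Phi_g$ is $(pz)^{2g-2}$ times a polynomial in $z$ of degree at most $g-1$. Hence it is a rational linear combination of $Y^{4g-4},\dots,Y^{5g-5}$.
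\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor6}]
Take $\nu=3$, so that $c=60$, and put $Y=1/(1-180w^2)$. Now $p=Y/w$, $z=2(Y-1)$ and $p^2z=360Y^3$. By~\eqref{divis}, $\Phi_g$ is $(p^2z)^{g-1}$ times a polynomial in $z$ of degree at most $2g-2$. Hence it is a rational linear combination of $Y^{3g-3},\dots,Y^{5g-5}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBDY}
Barhoumi, A., Bleher, P., Dea\~no, A., Yattselev, M.L., On Airy solutions of P$_{\rm II}$ and complex cubic ensemble of random matrices, I. arXiv:2310.14898.

\bibitem{BIZ}
Bessis, D., Itzykson, C., Zuber, J.-B., Quantum field theory techniques in graphical enumeration. Adv. Appl. Math., {\bf 1} (1980), 109--157.

\bibitem{BD}
Bleher, P.M., Dea\~no, A., Topological expansion in the cubic random matrix model. IMRN, {\bf 2013} (2013), 2699--2755.

\bibitem{Du}
Dubrovin, B., Hamiltonian perturbations of hyperbolic PDEs: from classification results to the properties of solutions. In: ``New Trends in Mathematical Physics'', pp.~231--276. Springer, Dordrecht, 2009.

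\bibitem{DLYZ}
Dubrovin, B., Liu, S.-Q., Yang, D., Zhang, Y., Hodge--GUE correspondence and the discrete KdV equation. Commun. Math. Phys., {\bf 379} (2020), 461--490.

\bibitem{DuY}
Dubrovin, B., Yang, D., Generating series for GUE correlators. Lett. Math. Phys., {\bf 107} (2017), 1971--2012.

\bibitem{DYZ}
Dubrovin, B., Yang, D., Zagier, D., Classical Hurwitz numbers and related combinatorics. Mosc. Math. J., {\bf 17} (2017), 601--633.

\bibitem{DuZ}
Dubrovin, B., Zhang, Y., Virasoro symmetries of the extended Toda hierarchy. Commun. Math. Phys., {\bf 250} (2004), 161--193.

\bibitem{E}
Ercolani, N.M., Caustics, counting maps and semi-classical asymptotics. Nonlinearity, {\bf 24} (2011), 481--526.

\bibitem{E2}
Ercolani, N.M., Conservation laws of random matrix theory. In: ``Random matrix theory, interacting particle systems, and integrable systems'', MSRI Publ., {\bf 65}. Cambridge University Press, 2014.

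\bibitem{ELT}
Ercolani, N.M., Lega, J., Tippings, B., Map enumeration from a dynamical perspective. Contemp. Math., {\bf 807} (2024), 85--110; arXiv:2308.06369v3.

\bibitem{EMP}
Ercolani, N.M., McLaughlin, K.D.T.-R., Pierce, V.U., Random matrices, graphical enumeration and the continuum limit of Toda lattices. Commun. Math. Phys., {\bf 278} (2008), 31--81.

\bibitem{Eynard}
Eynard, B., Counting surfaces. Prog. Math. Phys., {\bf 70}. Birkh\"auser, Basel, 2016.

\bibitem{GXYZ}
Garcia-Failde, E., Xu, J., Yang, D., Zagier, D., On enumeration of $b$-angulations of surfaces from an integrability perspective. arXiv:2604.26354.

\bibitem{GL}
Gharakhloo, R., Lasic Latimer, T., Explicit enumeration and large-valence asymptotics of even-valent maps (earlier title: Combinatorics of even-valent graphs on Riemann surfaces). arXiv:2505.01633.

\bibitem{HZ}
Harer, J., Zagier, D., The Euler characteristic of the moduli space of curves. Invent. Math., {\bf 85} (1986), 457--485.

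\bibitem{IZ}
Itzykson, C., Zuber, J.-B., Combinatorics of the modular group. II. The Kontsevich integrals. Internat. J. Modern Phys. A, {\bf 7} (1992), 5661--5705.

\bibitem{Louf}
Louf, B., Simple formulas for constellations and bipartite maps with prescribed degrees. arXiv:1904.05371.

\bibitem{Mehta}
Mehta, M.L., Random Matrices, 2nd edn. Academic Press, 1991.

\bibitem{Zograf}
Zograf, P., On the large genus asymptotics of Weil--Petersson volumes. arXiv:0812.0544.

\end{thebibliography}
\end{document}
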